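\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\def\RR{{\cal R}}
\def\ZZ{{\mathbb Z}}

\title{On Universal Point Sets for Planar Graphs\\ Without Separating Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many points are needed to draw all planar $n$-vertex graphs
without separating triangles. Scheucher, Schrezenmaier, and Steiner (2020)
found sets of exactly $n$ points that support all 4-connected planar graphs
for $n\le 17$, and suggested that such sets might always exist.
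We show that they do not exist for any $n\ge 1250$.
In fact, the excess has to be linear: 4-connected triangulations require
at least $(1.0027-o(1))n$ points.

Our second main result is that triangles are not needed at all:
bipartite planar graphs require at least $(1.0005-o(1))n$ points, and
a linear excess is already forced by bipartite planar graphs of bounded degree.
To our knowledge, these are the first non-trivial lower bounds for any of these classes.
We also obtain $O(\log n)$ 4-connected triangulations on $n$ vertices
that have no common set of $n$ points. No computer is used in the proofs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{drawing} of a graph \emph{on} a point set $P$ is a crossing-free
straight-line drawing whose vertices are distinct points of~$P$.
The outer face and the combinatorial embedding may be chosen freely.
We call $P$ \emph{$n$-universal} for a class of planar graphs
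if all $n$-vertex members of the class have a drawing on~$P$.
We write $f_p(n)$, $f_4(n)$, and $f_b(n)$ for the least size of such a set
for all planar graphs, for 4-connected planar graphs, and for bipartite planar graphs,
respectively, and $f_{b,\Delta}(n)$ for bipartite planar graphs
of maximum degree at most~$\Delta$.

\medskip

The grid drawings of de~Fraysseix, Pach, and Pollack \cite{FPP} and
Schnyder \cite{Schnyder} give $f_p(n)=O(n^2)$.
Bannister, Cheng, Devanny, and Eppstein \cite{BCDE} reduced the problem
to one about permutation patterns, and Gordon \cite{Gordon} recently used their reduction
to prove $f_p(n)\le n^{1+o(1)}$.
Linear bounds are known for some subclasses.
For outerplanar graphs, any $n$ points in general position will do \cite{GMPP}.
Felsner, Schrezenmaier, Schr\"oder, and Steiner \cite{FSSS} proved $f_b(n)\le 2n-2$,
and obtained the same bound for subcubic planar graphs.

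\smallskip

In the other direction, Chrobak and Karloff \cite{CK} were the first to show that
$f_p(n)$ exceeds $n$ by a constant factor.
Kurowski \cite{Kurowski} raised this factor to $1.235$, and
Scheucher, Schrezenmaier, and Steiner \cite{SSS},
building on work of Cardinal, Hoffmann, and Kusters \cite{CHK}, raised it to $1.293$.
A family of planar $n$-vertex graphs that have no drawings on a common set of $n$ points
is a \emph{conflict collection}.
Steiner \cite{Steiner} found conflict collections of size $(3+o(1))\log_2 n$
for large $n$, and one of size $30$.
Brass et al.\ \cite{Brass} asked whether there is one of size~$2$.

As pointed out in \cite{SSS}, the lower bound arguments all depend on separating triangles.
The counting arguments use that, once the points are labeled,
a vertex inserted into a triangle has only one possible neighbourhood.
A vertex inserted into a quadrilateral can have two,
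and this factor of two cancels the entire gain.
The authors of \cite{SSS} therefore examined 4-connected graphs,
verified by computer that $f_4(n)=n$ for $n\le 17$,
and suggested that the following question may have a positive answer.

\begin{question}[cf.\ \cite{SSS}]
\label{q:4conn}
Is there, for every $n$, a set of $n$ points that is $n$-universal
for 4-connected planar graphs?
\end{question}

We are not aware of any earlier bound better than the trivial
$f_4(n)\ge n$ and $f_b(n)\ge n$.

\section{Outline}

We answer Question~\ref{q:4conn} in the negative, with a linear margin.

\begin{theorem}
\label{thm:4conn}
We have $f_4(n)\ge(\alpha-o(1))n$, where $\alpha=1.0027\ldots$ is the root
$\alpha>1$ of $\alpha^\alpha(\alpha-1)^{1-\alpha}=(8/7)^{1/7}$.
\end{theorem}

The same method applies to graphs without odd cycles.
So the bound $f_b(n)\le 2n-2$ of \cite{FSSS} cannot be improved to $n+o(n)$.

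\begin{theorem}
\label{thm:bip}
We have $f_b(n)\ge(\beta-o(1))n$, where $\beta=1.0005\ldots$ is the root
$\beta>1$ of $\beta^\beta(\beta-1)^{1-\beta}=(16/15)^{1/15}$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:main}.
We use graphs in which two vertices have many common neighbours.
A drawing assigns to each point a rank, which tells which of these
neighbours the point can represent.
We then exhibit \emph{eight} local modifications of the graph that
no \emph{seven} points can all accommodate.
This local deficit takes the place of the separating triangles.

In Section~\ref{sec:conflict} we draw two consequences for sets of exactly $n$ points.

\begin{corollary}
\label{cor:conflict}
For every $n\ge1250$ we have $f_4(n)>n$.
For all sufficiently large $n$ there is a conflict collection
of at most $210\ln n$ 4-connected triangulations on $n$ vertices.
\end{corollary}

Finally, Section~\ref{sec:degree} shows that vertices of unbounded degree are not essential either.

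\begin{theorem}
\label{thm:degree}
For every $\gamma<\beta$ there is a $\Delta$ such that
$f_{b,\Delta}(n)\ge\gamma n$ for all sufficiently large~$n$.
\end{theorem}

\section{Proof of Theorems~\ref{thm:4conn} and~\ref{thm:bip}}
\label{sec:main}

A sufficiently small perturbation of a point set preserves any finite family of drawings.
We therefore assume throughout that no three points are collinear.

\subsection{The Graphs}

\begin{definition}[Fan Bipyramids]
Let $R\subseteq\ZZ_N$ with $|R|\ge4$.
The graph $H(R)$ has $N+2$ vertices: two \emph{poles} $a,b$ and vertices $w_i$ for $i\in\ZZ_N$.
The vertices $w_i$ with $i\in R$ are the \emph{spokes}, and each of them is adjacent to both poles.
Whenever $j$ is the successor of $i$ in the cyclic order of $R$, we add the following edges:
\begin{itemize}
\item if $j=i+1$, the edge $w_iw_j$;
\item otherwise, the edges from each of $w_{i+1},\ldots,w_{j-1}$ to both $w_i$ and $w_j$.
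\end{itemize}
The vertices $w_{i+1},\ldots,w_{j-1}$ form the \emph{fan} of $w_i$ and $w_j$.
In the first case the fan is empty.
\end{definition}

Thus $H(R)$ arises from the bipyramid over a cycle of length $|R|$
by replacing some edges of the cycle with parallel paths of length two.
In particular, it is planar.

\begin{lemma}
\label{lem:graphs}
\noindent
\begin{enumerate}[(i)]
\item $H(R)$ is a spanning subgraph of a 4-connected triangulation $T(R)$.
\item If $R$ contains no two consecutive residues, then $H(R)$ is bipartite.
\end{enumerate}
\end{lemma}

\begin{proof}
For each non-empty fan $w_{i+1},\ldots,w_{j-1}$, add the path
$a\,w_{i+1}\cdots w_{j-1}\,b$. The result $T(R)$ is a triangulation.
The neighbours of a fan vertex are its two spokes and its two neighbours on the added path,
and they induce a 4-cycle.
The neighbours of $a$ are the spokes and the first vertex of each non-empty fan,
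and they induce a cycle of length at least~$4$. The situation at $b$ is symmetric.
Hence every triangle that contains a pole or a fan vertex is a face.
There are no other triangles, because the spokes induce a subgraph of a cycle of length $|R|\ge 4$.
So $T(R)$ has no separating triangle, and it is 4-connected.

Under the assumption of (ii), every edge of $H(R)$ has exactly one spoke as an endpoint.
\end{proof}

The sets $R$ that we use are assembled from the following pieces.

\begin{definition}[Patterns]
The eight \emph{patterns} are the set $\Pi=\{0,1,\ldots,6\}$ and the seven sets
\[
\Pi_{ij}=\Pi\setminus\{i+1,\ldots,j-1\},\qquad 0\le i<j\le 6,\quad j-i\in\{3,4\}.
\]
\end{definition}

Let $L\in\{7,15\}$, $N\ge L$, and $W=\lfloor N/L\rfloor$.
The \emph{windows} are the $W$ disjoint sets $\{Lh,\ldots,Lh+L-1\}\subseteq\ZZ_N$ with $0\le h<W$.
A \emph{comb} is one of the following sequences $(c_0,\ldots,c_6)$ of residues in a window.
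\begin{itemize}
\item For $L=7$, the $h$-th window has one comb, given by $c_l=7h+l$.
\item For $L=15$, it has two combs, given by $c_l=15h+2l$ and by $c_l=15h+2l+1$.
\end{itemize}
All combs are pairwise disjoint.
We obtain a set $R$ by selecting, in every window, one comb and one pattern,
and putting into $R$ the residues $c_l$ with $l$ in that pattern.
Let $\RR_L(N)$ be the family of all these sets.
In both cases there are $L+1$ selections per window, so
\begin{equation}
\label{eq:family}
|\RR_L(N)|=(L+1)^W .
\end{equation}
Every pattern has at least four elements, so $H(R)$ is defined.
For $L=15$ the last residue of a window belongs to no comb.
Hence no $R\in\RR_{15}(N)$ contains two consecutive residues.

The heart of the paper is the following estimate, to be compared with~\eqref{eq:family}.

\begin{proposition}
\label{prop:count}
Let $L\in\{7,15\}$, $N\ge L$, and $W=\lfloor N/L\rfloor$, and let $P$ be a set of $n=N+2$ points.
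Then at most $9n^3L^W$ sets $R\in\RR_L(N)$ have the property that $H(R)$ has a drawing on~$P$.
\end{proposition}

\subsection{Ranks}
\label{subsec:ranks}

Let $P$ be as in Proposition~\ref{prop:count}. Fix two points of $P$ as the positions of the poles,
and call them $a$ and $b$ as well. Let $S=P\setminus\{a,b\}$.
We refer to the two sides of the line $ab$ as \emph{upper} and \emph{lower},
and denote by $N_+$ and $N_-$ the numbers of points of $S$ on these sides.
For $p,q\in S$, write $p\prec q$ if $p$ lies in the interior of the triangle $abq$.
This is a strict partial order. Define
\[
\sigma(q)=
\begin{cases}
1+|\{p\in S: p\prec q\}| & \text{if $q$ is on the upper side,}\\
\phantom{1}-|\{p\in S: p\prec q\}| & \text{if $q$ is on the lower side.}
\end{cases}
\]
The values of $\sigma$ lie in the interval $I=\{1-N_-,\ldots,N_+\}$, which consists of $N$ integers.
Note that $\sigma$ depends only on $P,a,b$, and that it need not be injective.

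\begin{lemma}
\label{lem:rank}
Consider a drawing of $H(R)$ on $P$ with poles at $a$ and $b$,
and let $K$ be the subdrawing formed by the edges between poles and spokes.
\begin{enumerate}[(i)]
\item Any two spokes on the same side of the line $ab$ are comparable under $\prec$.
\item Any two spokes that are consecutive in $R$ lie on exactly one common face of $K$,
and the points of $S$ inside this face are precisely the vertices of their fan.
The face is bounded unless the two spokes have the smallest and the largest value of $\sigma$ among all spokes.
\item There are $\varepsilon\in\{1,-1\}$ and $\tau\in\ZZ_N$ such that,
for every $i\in R$, the point $p$ representing $w_i$ satisfies
$\varepsilon\sigma(p)+\tau\equiv i\pmod N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $p,q$ are incomparable and on the same side, then $a,b,p,q$ span a convex quadrilateral
with side $ab$. Its diagonals cross, and each of them joins a pole to one of $p,q$.
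So $p$ and $q$ cannot both be spokes.

(ii) By (i), the spokes have distinct values of $\sigma$.
List them as $u_1,\ldots,u_r$ by increasing $\sigma$.
The list first runs through the lower side from the outside to the inside,
and then through the upper side from the inside to the outside.
The bounded faces of $K$ are the interiors of the quadrilaterals $a\,u_s\,b\,u_{s+1}$
for $1\le s<r$, and the unbounded face has the boundary $a\,u_r\,b\,u_1$.
Since $r\ge4$, different faces contain different pairs of spokes.

Two spokes that are consecutive in $R$ are joined by an edge or by paths through their fan.
Apart from its ends, each such edge or path lies in one face of~$K$.
So the two spokes are cyclically consecutive in the list,
and their fan lies in their unique common face.
It follows that the cyclic order of the list is that of $R$, possibly reversed.
Every point of $S$ is a spoke or a fan vertex, and (ii) follows.

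(iii) For $s<r$, the difference $\sigma(u_{s+1})-\sigma(u_s)$ exceeds by one
the number of points of $S$ inside the face $a\,u_s\,b\,u_{s+1}$.
Indeed, this face is the difference of the triangles $abu_s$ and $abu_{s+1}$
if both spokes are on the same side, and it is their union otherwise.
By (ii), these points form the fan of $u_s$ and $u_{s+1}$.
So, modulo $N$, the index of the spoke changes by $\varepsilon(\sigma(u_{s+1})-\sigma(u_s))$
when we pass from $u_s$ to $u_{s+1}$. Here $\varepsilon$ records
whether the list follows or reverses the cyclic order of~$R$, and does not depend on~$s$.
\end{proof}

We call $(a,b,\varepsilon,\tau)$ a \emph{type} of the drawing.
There are $2Nn(n-1)\le 2n^3$ possible types.
For a fixed type, the \emph{rank} of a point $p\in S$ is
\[
\rho(p)=\varepsilon\sigma(p)+\tau\in\ZZ_N .
\]
Thus, in every drawing of this type and for every~$R$,
the spoke $w_i$ is placed at a point of rank~$i$.

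The map $x\mapsto\varepsilon x+\tau$ is a bijection from $I$ to $\ZZ_N$.
Consider the two pairs of consecutive residues
\[
\{\tau,\ \varepsilon+\tau\}\qquad\text{and}\qquad
\{\varepsilon N_++\tau,\ \varepsilon(N_++1)+\tau\}.
\]
We call a window \emph{split} if it contains one of these pairs. At most two windows are split.
The preimage of any other window is an interval of integers in $I$
that are either all positive or all non-positive.
Hence the points whose ranks lie in such a window are all on one side of the line $ab$,
and the number of their $\prec$-predecessors is a strictly monotone function of the rank within the window.

\subsection{Eight Patterns Need Eight Points}

By the cup--cap theorem of Erd\H{o}s and Szekeres \cite{ES}, any seven points with distinct
$x$-coordinates contain a cup or a cap of four points.
We need a version that also controls the distance between its two ends.

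\begin{lemma}
\label{lem:seven}
Let $p_0,\ldots,p_6$ be points with strictly increasing $x$-coordinates.
Then there are indices $i<k<l<j$ with $j-i\in\{3,4\}$
such that the segments $p_ip_l$ and $p_kp_j$ cross.
\end{lemma}

\begin{proof}
Consider the cyclic sequence of index triples
\[
012,\quad 123,\quad 234,\quad 345,\quad 456,\quad 245,\quad 124 .
\]
Any two cyclically consecutive triples have the form $ikl$ and $klj$, in some order.
The seven resulting quadruples $iklj$ are
\[
0123,\quad 1234,\quad 2345,\quad 3456,\quad 2456,\quad 1245,\quad 0124,
\]
and all of them satisfy $j-i\in\{3,4\}$.
Since seven is odd, two cyclically consecutive triples of points have the same orientation.
For the corresponding quadruple, the slopes of $p_ip_k$, $p_kp_l$, $p_lp_j$ are strictly monotone.
So $p_ip_kp_lp_j$ is a convex quadrilateral, and its diagonals cross.
\end{proof}

Fix a type. A pattern \emph{occurs} on a comb $C$ if there is some $R\in\RR_L(N)$
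that selects $C$ and this pattern, and for which $H(R)$ has a drawing on $P$ of the given type.
Let $s(C)$ be the number of patterns that occur on $C$,
and let $\lambda(C)$ be the number of points of $S$ whose rank belongs to~$C$.

\begin{lemma}
\label{lem:comb}
Every comb $C$ satisfies $s(C)\le\lambda(C)+1$.
If the window of $C$ is not split, then $s(C)\le\lambda(C)$.
\end{lemma}

\begin{proof}
Let $C=(c_0,\ldots,c_6)$. We call a position $l$ \emph{vacant} if no point has rank $c_l$,
and we denote by $d$ the number of vacant positions. Then $\lambda(C)\ge7-d$.

Suppose first that $d\ge1$. A pattern that contains a vacant position does not occur.
The positions $0,1,\ldots,6$ are contained in
\[
8,\ 6,\ 4,\ 3,\ 4,\ 6,\ 8
\]
patterns, respectively. Among any $d$ entries of this list there is one of value at least $d+1$.
Therefore $s(C)\le 8-(d+1)\le\lambda(C)$.

Now let $d=0$, so that $\lambda(C)\ge7$. As $s(C)\le 8$, the first claim follows.
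For the second claim it remains to exclude that the window is not split, $\lambda(C)=7$,
and all eight patterns occur. Assume that this is the case.
Then there is exactly one point $p_l$ of rank $c_l$, for each~$l$.
In a drawing of the given type, the spoke $w_{c_l}$ can only be placed at~$p_l$.

The points $p_0,\ldots,p_6$ lie on one side of the line $ab$.
Since $\Pi$ occurs, they are all spokes of one drawing,
and by Lemma~\ref{lem:rank}(i) they form a $\prec$-chain.
Their numbers of predecessors are monotone, so
$p_0\prec\cdots\prec p_6$ or $p_6\prec\cdots\prec p_0$.
In particular, their distances from the line $ab$ are strictly monotone.
Choose the $x$-axis perpendicular to this line and directed so that the $x$-coordinates increase,
and let $i<k<l<j$ be given by Lemma~\ref{lem:seven}.

Take a drawing witnessing that $\Pi_{ij}$ occurs.
Here $p_i$ and $p_j$ represent spokes that are consecutive in~$R$.
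The points $p_0$ and $p_6$ are spokes too, and $(i,j)\ne(0,6)$.
So $p_i$ and $p_j$ are not the two spokes with extreme values of~$\sigma$.
By Lemma~\ref{lem:rank}(ii), their fan consists of all points of $S$
inside the quadrilateral $a\,p_i\,b\,p_j$,
that is, in the region between the triangles $abp_i$ and $abp_j$.
The points $p_k$ and $p_l$ lie in this region, because they are between $p_i$ and $p_j$ in the chain.
Hence both are adjacent to $p_i$ and to $p_j$.
But then the edges $p_ip_l$ and $p_kp_j$ cross, a contradiction.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Fix a type, and let $s_h$ be the sum of $s(C)$ over the combs $C$ of the $h$-th window.
A set $R\in\RR_L(N)$ is determined by its selections in the windows.
So at most $\prod_h s_h$ sets $R$ admit a drawing of $H(R)$ of this type.

The combs are disjoint, so $\sum_C\lambda(C)\le|S|=N$.
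At most four combs lie in split windows. By Lemma~\ref{lem:comb},
\[
\sum_{h} s_h\le N+4\le LW+L+3 .
\]
The inequality of arithmetic and geometric means gives
\[
\prod_h s_h\le\Bigl(L+\frac{L+3}{W}\Bigr)^{W}\le e^{(L+3)/L}L^W\le e^{10/7}L^W<4.5\,L^W .
\]
Summing over the at most $2n^3$ types completes the proof.
\end{proof}

The passage from $n$ points to larger sets is the same as in \cite{SSS}.
For $x\ge1$ put
\[
\phi(x)=x\ln x-(x-1)\ln(x-1),\qquad \phi(1)=0 .
\]
This function is continuous, strictly increasing, and unbounded. We use the standard estimate
\begin{equation}
\label{eq:binom}
\binom mn\le\frac{m^m}{n^n(m-n)^{m-n}}=e^{n\phi(m/n)} .
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:4conn} and~\ref{thm:bip}]
Let $L=7$ and $m=f_4(n)$, or let $L=15$ and $m=f_b(n)$.
Put $N=n-2$ and $W=\lfloor N/L\rfloor$, and take an $n$-universal set of size $m$ for the respective class.
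By Lemma~\ref{lem:graphs}, every $H(R)$ with $R\in\RR_L(N)$
has a drawing on some $n$-element subset of it.
From \eqref{eq:family} and Proposition~\ref{prop:count} we get
\[
(L+1)^W\le\binom mn\cdot 9n^3L^W .
\]
Together with \eqref{eq:binom}, this yields
\[
\phi(m/n)\ge\frac1L\ln\frac{L+1}{L}-o(1).
\]
By definition, $\phi(\alpha)=\frac17\ln\frac87$ and $\phi(\beta)=\frac1{15}\ln\frac{16}{15}$.
Both theorems now follow from the monotonicity and continuity of~$\phi$.
\end{proof}

\section{Proof of Corollary~\ref{cor:conflict}}
\label{sec:conflict}

Choose $R\in\RR_7(n-2)$ uniformly at random, and let $W=\lfloor(n-2)/7\rfloor\ge(n-8)/7$.
By Proposition~\ref{prop:count}, the probability that $T(R)$ has a drawing
on a given set of $n$ points is at most
\[
q_n=9n^3(7/8)^W .
\]
We have $-\ln q_n\ge\frac{n-8}{7}\ln\frac87-\ln9-3\ln n$.
At $n=1250$ the right-hand side exceeds $23.69-23.60>0$, and it increases from there on.
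Thus $q_n<1$ for $n\ge1250$, which is the first statement.

For the second statement we use the random selection argument of Steiner \cite{Steiner}.
Whether a graph has a drawing on a point set depends only on the order type of the set,
that is, on the orientations of its triples.
There are at most $n^{(4+o(1))n}$ order types of $n$ points in the plane \cite{Alon,GP}.
Pick $k=\lfloor210\ln n\rfloor$ independent copies of $T(R)$.
The probability that some order type supports all of them is at most
\[
n^{(4+o(1))n}\,q_n^{\,k}=\exp\Bigl(\bigl(4-30\ln\tfrac87+o(1)\bigr)\,n\ln n\Bigr).
\]
Since $30\ln\frac87>4.005$, this tends to zero.
So for large $n$ some choice is a conflict collection. \qed

\section{Proof of Theorem~\ref{thm:degree}}
\label{sec:degree}

We place many fan bipyramids of constant size into the faces of a fixed graph.
Few drawings of that graph are possible, and each of them determines
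which points are available to each bipyramid.
We use the theorem of Ajtai, Chv\'atal, Newborn, and Szemer\'edi \cite{ACNS}:
there is a constant $c$ such that at most $c^s$ crossing-free straight-line graphs
have a given set of $s$ points as their vertex set.

We may assume $\gamma>1$. Fix an integer $W$, to be chosen below, and put $k=15W+2$.
For $h\ge2$, let $Q$ be the Cartesian product of a 4-cycle and a path on $h$ vertices.
This is a 3-connected plane quadrangulation of maximum degree at most~$4$.
With $t=4h-2$, it has $t$ faces $F_1,\ldots,F_t$, $t+2$ vertices, and $2t$ edges.
Fix two opposite vertices on each face.

For $R_1,\ldots,R_t\in\RR_{15}(15W)$, let $G(R_1,\ldots,R_t)$ be obtained from $Q$ as follows.
For each $j$, add a new copy of $H(R_j)$, and join its pole $a$ to the two chosen vertices of~$F_j$.
The resulting graph is planar and bipartite. It has maximum degree at most $\Delta=k$, and it has
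\[
n'=t(k+1)+2
\]
vertices. There are $16^{Wt}$ tuples $(R_1,\ldots,R_t)$.

Consider a drawing of such a graph on a set $P$ of $n'$ points.
As $Q$ is 3-connected, its faces in the drawing are bounded by the same cycles as $F_1,\ldots,F_t$,
and the two chosen vertices of $F_j$ have no other face in common.
The copy of $H(R_j)$ is connected and attached to both of them.
So it lies in the face corresponding to $F_j$, and it occupies precisely the $k$ points of $P$ inside that face.

We now count the drawings of the labeled graph $Q$ on $P$.
The vertex set can be chosen in $\binom{n'}{t+2}\le(e(k+1))^{t+2}$ ways,
and a crossing-free graph on it in at most $c^{t+2}$ ways.
There are at most $8t$ isomorphisms from $Q$ to this graph,
since a 3-connected planar graph has at most four times as many automorphisms as edges.
Once the drawing of $Q$ is fixed, Proposition~\ref{prop:count} leaves at most
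$9k^315^W$ possibilities for each~$R_j$.
Hence, if a set of $m$ points supports all graphs $G(R_1,\ldots,R_t)$, then
\[
16^{Wt}\le\binom m{n'}\cdot 8t\,\bigl(ec(k+1)\bigr)^{t+2}\cdot\bigl(9k^315^W\bigr)^t .
\]
By \eqref{eq:binom}, as $h\to\infty$,
\[
\phi(m/n')\ge\frac{W\ln\frac{16}{15}-\ln\bigl(9ec\,k^3(k+1)\bigr)}{k+1}-o(1).
\]
The fraction tends to $\frac1{15}\ln\frac{16}{15}=\phi(\beta)$ as $W\to\infty$.
Pick $\gamma'$ with $\gamma<\gamma'<\beta$, and choose $W$ so that the fraction exceeds $\phi(\gamma')$.
Then $m\ge\gamma'n'$ for all large~$h$.

Given $n$, take the largest $h$ with $n'\le n$, and add $n-n'<4(k+1)$ isolated vertices to each graph.
This shows $f_{b,\Delta}(n)\ge\gamma'(n-4k-4)\ge\gamma n$ for all sufficiently large~$n$. \qed

\section{Discussion}
\label{sec:discussion}

Our results show that the need for additional points is caused neither by
separating triangles, nor by odd cycles, nor by vertices of unbounded degree.
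For bipartite planar graphs, Theorem~\ref{thm:bip} and \cite{FSSS} give
\[
(1.0005-o(1))\,n\le f_b(n)\le 2n-2 .
\]
The constants in our lower bounds are small, and we do not expect them to be optimal.
The smallest $n$ with $f_4(n)>n$ lies between $18$ and $1250$.

\medskip

Our results do not improve the lower bound for the class of all planar graphs,
and they do not answer the question of Brass et al.\ \cite{Brass}.
They also leave open whether $f_4(n)$ is linear.
Proposition~\ref{prop:count} saves only a constant factor per vertex,
so a superlinear bound would need a further idea.

\medskip

Finally, the ranks in Section~\ref{subsec:ranks} come from separating 4-cycles,
and the degree bound in Theorem~\ref{thm:degree} is large.
We do not know whether exactly $n$ points suffice for 5-connected triangulations,
or for subcubic planar graphs.

\end{document}
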